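# A short proof of the hydrodynamic limit of mean field frozen percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Ráth's limit theorem for mean field frozen percolation, together with the well-posedness of the limit equations. The proof covers all three lightning regimes, including the alternating regime, whose proof was omitted in the original paper. It allows any summable initial data. The key observation is that the time integral of the total mass solves a scalar differential equation whose right-hand side decreases in the unknown.

## 1. The theorem

Fix a continuous function $\lambda:[0,\infty)\to(0,\infty)$ and positive numbers $\mu_N\to\mu\in[0,\infty)$. The $N$-th frozen percolation process consists of finitely many clusters with positive integer sizes. It evolves by two rules:

- two distinct clusters of sizes $k$ and $l$ merge at rate $kl/N$;
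- a cluster of size $k$ is deleted at rate $\mu_N\lambda(t)k$.

The *mass* of a cluster is its size divided by $N$. Let $v_k^N(t)$ be the total mass of the clusters of size $k$, taken right-continuous in $t$. Put
$$w_K^N=\sum_{k\le K}v_k^N,\qquad m^N=\sum_{k\ge1}v_k^N .$$
Both are nonincreasing in time. We assume that the initial states are deterministic and that $v^N(0)\to v(0)$ in $\ell^1$. Every nonnegative $v(0)\in\ell^1$ arises in this way: take $\lfloor Nv_k(0)/k\rfloor$ clusters of size $k$. Fix $M>0$ with $m^N(0)\le M$ for all $N$.

The limit equations, for nonnegative functions $v_k$ and a locally integrable function $m$, are
$$v_k(t)=v_k(0)+\int_0^t\Big(\frac k2\sum_{l=1}^{k-1}v_lv_{k-l}-k\,v_k\,(m+\mu\lambda)\Big)\,ds,\qquad k\ge1. \tag{1}$$
We write $w_K=\sum_{k\le K}v_k$. The function $m$ is specified in one of two ways.

**Smoluchowski equations.** Here $m=\sum_k v_k$. These are Ráth's *subcritical* equations when $\mu=1$, and his *critical* equations when $\mu=0$.

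**Alternating equations.** Here $\mu=0$, and a locally finite set of *burning times* is given. The function $m$ is right-continuous, equals $\sum_kv_k$ at time $0$ and at each burning time, and is constant in between. At a burning time $t$ it therefore drops by
$$\theta(t):=m(t-)-\sum_kv_k(t),$$
the mass of the giant cluster. In the *random* alternating equations, burning times arrive with intensity $\lambda(t)\theta(t)$.

**Theorem.**

**(a)** *The Smoluchowski equations have exactly one solution, and its mass $m$ is continuous and nonincreasing. If $N\mu_N\to\infty$, then for all $k$ and $T$,*
$$\sup_{t\le T}\Big(|v_k^N(t)-v_k(t)|+|m^N(t)-m(t)|\Big)\longrightarrow0\quad\text{in probability.} \tag{2}$$

**(b)** *For any burning times, the alternating equations have exactly one solution, and $\theta\ge0$. If $\mu_N=1/N$, the processes can be coupled with the solution of the random alternating equations so that (2) holds for all $k$ and $T$.*

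This contains the main result of Ráth [8, Theorem 1.2] and the well-posedness theorem on which it rests [8, Theorem 1.1]. His regimes $\mu_N\equiv1$ and $1/N\ll\mu_N\ll1$ fall under (a), and his regime $\mu_N=1/N$ is (b).

Ráth assumes that $v(0)$ has finite support. He asserts weak convergence of the left-continuous versions of $(w_K^N)_{K\ge1}$ and of the burnt mass $m^N(0)-m^N$, in the topology of convergence at continuity points. This follows from (2), since uniform convergence passes to left limits.

## 2. Previous proofs, and what is new

Ráth [8] proves well-posedness using a Laplace transform, the characteristics of a controlled Burgers equation, a Legendre transform and an auxiliary control equation. He proves convergence by compactness, and excludes a giant cluster through a chain of lemmas involving random characteristics. He states the case $\mu_N=1/N$ but omits its proof.

The simplest later proof that I know of is in Yeo's thesis [10, Chapter 4], for which I rely on the accounts in [1, 11]. It treats the critical regime with $\ell^1$ initial data. It follows Merle and Normand [6], who streamlined an argument of Fournier and Laurençot [2] for a related model. That route has three steps:

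1. Prove tightness in a path space.
2. Show, using a bound on large clusters, that every limit point solves the Smoluchowski equations.
3. Invoke uniqueness past gelation.

The last step is a separate theorem, due to Ráth [8] and to Normand and Zambotti [7]. Both prove it by analysing the characteristics of a nonlocal equation for the generating function. For monodisperse initial data there is an earlier short uniqueness proof by Kokholm [3]. Recent work of Ráth, Szőke and Yeo [9] finds the fluctuations in part of the critical regime, starting from the empty graph, and quotes [8] for the limit theorem in the whole critical regime.

**What is new.**

- One comparison inequality (Lemma 1, with a two-line proof) replaces the uniqueness theorem for general initial data.
- Applied to the particle systems, the same inequality shows that their integrated masses form a Cauchy sequence. This gives existence and convergence together. No tightness argument, partial differential equation or characteristic curve is needed, and the gelation time plays no role.
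- The same estimates prove the alternating case, for which I know of no earlier proof.

**What is borrowed.** The integrating factor in Section 3 is classical; compare [3, 5, 7]. Lemma 2 is the usual martingale estimate for fluid limits, as in [4]. The first bound of Lemma 3 is a form of [2, Lemma 4.3]. All of these are proved below. The only probabilistic tools taken for granted are Doob's inequality and the compensation formulas for jump processes.

## 3. Reduction to one monotone equation

Define polynomials $a_k$ recursively by
$$a_k(t)=v_k(0)+\frac k2\int_0^t\sum_{l=1}^{k-1}a_la_{k-l}\,ds. \tag{3}$$
They depend only on $v(0)$, and are nonnegative and nondecreasing on $[0,\infty)$.

Given $m$, set $A(t)=\int_0^t(m+\mu\lambda)\,ds$. Since $e^{kA}=e^{lA}e^{(k-l)A}$, the product rule shows that $(v_k)$ solves (1) if and only if $(v_ke^{kA})$ solves (3). Thus (1) is equivalent to
$$v_k(t)=a_k(t)\,e^{-kA(t)},\qquad k\ge1. \tag{4}$$
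Put
$$f_K(t,x)=\sum_{k\le K}a_k(t)e^{-kx},\qquad f=\lim_{K\to\infty}f_K\in[0,\infty].$$
All these functions are nonincreasing in $x$. By (4), any solution of the Smoluchowski equations satisfies
$$A'=f(t,A)+\mu\lambda\quad\text{a.e.},\qquad A(0)=0. \tag{5}$$

**Lemma 1.** *Let $g(t,x)\in[0,\infty]$ be nonincreasing in $x$. Let $A,B$ be absolutely continuous with $A(0)=B(0)$, and let $\alpha,\beta$ be locally integrable. If $A'=g(t,A)+\alpha$ and $B'=g(t,B)+\beta$ almost everywhere, then*
$$A(t)-B(t)\le\int_0^t(\alpha-\beta)^+\,ds.$$

*Proof.* Suppose $A(t)>B(t)$, and let $r$ be the last time before $t$ at which $A=B$. On $(r,t)$ we have $A>B$, so $A'-B'\le\alpha-\beta$ almost everywhere. Integrate from $r$ to $t$. ∎

Take $g=f$ and $\alpha=\beta=\mu\lambda$, and use the symmetry between $A$ and $B$. Then (5) has at most one solution. By (4), **the Smoluchowski equations have at most one solution on any interval $[0,T]$.**

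## 4. Two estimates for the particle system

This section applies in all regimes. Fix $T$. Write $X^N\approx Y^N$ if $\sup_{t\le T}|X^N-Y^N|\to0$ in probability. Let
$$A^N(t)=\int_0^t(m^N+\mu_N\lambda)\,ds.$$
These functions are nonnegative, and bounded on $[0,T]$ uniformly in $N$.

**Lemma 2 (small clusters).** *For every $k$, we have $v_k^N\approx a_ke^{-kA^N}$. Hence $w_K^N\approx f_K(\cdot,A^N)$ for every $K$.*

*Proof.* By the transition rates, the drift of $v_k^N$ is
$$\frac k2\sum_{l=1}^{k-1}v_l^Nv_{k-l}^N-k\,v_k^N(m^N+\mu_N\lambda)+\frac{k^2}N\Big(v_k^N-\frac14v_{k/2}^N\Big).$$
Here $v^N_{k/2}=0$ for odd $k$, and the last term appears because a cluster cannot merge with itself. The uniformly bounded processes $y_k=v_k^Ne^{kA^N}$ therefore satisfy
$$y_k(t)=v_k^N(0)+\frac k2\int_0^t\sum_{l=1}^{k-1}y_ly_{k-l}\,ds+O(1/N)+Z_k(t),$$
where $Z_k$ is the martingale of compensated jumps and the constants may depend on $k$ and $T$. The jumps have size $O(1/N)$ and total rate $O(N)$. So $\mathbb E Z_k(T)^2=O(1/N)$, and $Z_k\approx0$ by Doob's inequality. Comparing with (3), induction on $k$ gives $y_k\approx a_k$. ∎

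Let $x_1^N\ge x_2^N\ge\cdots$ be the cluster masses, padded with zeros. Given $K$, call a cluster *large* if its size exceeds $K$. Let
$$R_K^N=\sum_{i\ge2}x_i^N\,\mathbf 1\{x_i^N>K/N\}$$
be the mass of the large clusters other than the largest one. Directly from the definitions,
$$|m^N-w_K^N-x_1^N|\le R_K^N+K/N,\qquad x_2^N\le R_K^N+K/N. \tag{6}$$

**Lemma 3 (large clusters).** *For all $N$ and $K$,*
$$\mathbb E\int_0^T(R_K^N)^2\,dt\le\frac{2M}K,\qquad \mathbb E\int_0^T\lambda\,(x_1^N)^2\,dt\le\frac M{N\mu_N}.$$

*Proof.* The nonnegative quantity $H=\sum_i\min(x_i^N,K/N)$ starts at most at $M$ and never increases. It drops by $K/N$ whenever two large clusters merge. Such mergers occur at rate
$$\frac N2\sum_{i\text{ large}}x_i^N\sum_{j\text{ large},\,j\ne i}x_j^N\ \ge\ \frac N2\,(R_K^N)^2,$$
because each inner sum is at least $R_K^N$, and so is the total mass of the large clusters. The expected total drop of $H$ is at most $M$, which gives the first bound.

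Likewise, deleting the largest cluster lowers $m^N$ by $x_1^N$, and this happens at rate $N\mu_N\lambda x_1^N$. The total drop of $m^N$ is at most $M$, which gives the second bound. ∎

## 5. Proof of part (a)

Uniqueness was proved in Section 3. Assume $N\mu_N\to\infty$. For the existence claim we are free to choose such a sequence, for instance $\mu_N=\mu+N^{-1/2}$. Put all the processes on one probability space, say independently, and write $\|X\|=(\mathbb E\int_0^TX^2\,dt)^{1/2}$.

**Step 1: $A^N$ converges.** Since $\min_{[0,T]}\lambda>0$, Lemma 3 gives $\|x_1^N\|\to0$. Set $\varepsilon_K^N=m^N-f_K(\cdot,A^N)$. By (6), Lemmas 2 and 3, and bounded convergence,
$$\limsup_{N\to\infty}\|\varepsilon_K^N\|\le\sqrt{2M/K}. \tag{7}$$
By definition, $(A^N)'=f_K(t,A^N)+\mu_N\lambda+\varepsilon_K^N$ almost everywhere. Lemma 1 with $g=f_K$ gives
$$\sup_{t\le T}|A^N-A^n|\le\int_0^T\big(|\varepsilon_K^N|+|\varepsilon_K^n|+|\mu_N-\mu_n|\lambda\big)\,dt.$$
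Take expectations, let $N,n\to\infty$, and then let $K\to\infty$. By (7), the sequence $(A^N)$ is Cauchy in $L^1(\Omega;C[0,T])$. Let $A$ be its limit, which at this stage may be random.

**Step 2: the limit solves the equations.** Define $v_k=a_ke^{-kA}$, $w_K=\sum_{k\le K}v_k$ and $m=\sum_kv_k$. Lemma 2 gives $v_k^N\approx v_k$. Hence, almost surely, each $w_K$ is nonincreasing and at most $M$, and the same holds for $m$. In particular $\|m-w_K\|\to0$ by bounded convergence.

Now (7) reads $\limsup_N\|m^N-w_K\|\le\sqrt{2M/K}$. Letting $K\to\infty$ gives the first of the following statements, and the second then follows:
$$\|m^N-m\|\to0,\qquad\|m-w_K\|^2\le 2M/K. \tag{8}$$
Passing to the limit in the definition of $A^N$, we get $A(t)=\int_0^t(m+\mu\lambda)\,ds$. By (4), $v$ almost surely solves the Smoluchowski equations on $[0,T]$. By uniqueness, $v$ is deterministic and the solutions for different $T$ agree. This proves existence, and the convergence of $v_k^N$ in (2).

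**Step 3: $m$ is continuous.** The function $m=\sup_Kw_K$ is nonincreasing and lower semicontinuous, hence right-continuous.

For left-continuity, fix $t\in(0,T]$ and $L>0$. Let $c$ be a Lipschitz constant of $A$ on $[0,T]$. Since $a_k$ is nondecreasing, (4) gives, for $K>L/t$ and $s\in[t-L/K,\,t)$,
$$w_K(s)\le u_K:=\sum_{k\le K}v_k(t)\,e^{cLk/K}.$$
On the same interval $m(s)\ge m(t-)$. So (8) gives
$$\frac LK\Big(\big(m(t-)-u_K\big)^+\Big)^2\le\frac{2M}K.$$
The terms of $u_K$ are dominated by $e^{cL}v_k(t)$, so $u_K\to m(t)$. Therefore $L\,(m(t-)-m(t))^2\le2M$. Since $L$ is arbitrary, $m(t-)=m(t)$.

**Step 4: $m^N\approx m$.** Extend $m^N$ and $m$ to negative times by their initial values. For $0<h\le1$, monotonicity places $m^N(t)$ between the averages of $m^N$ over $[t,t+h]$ and over $[t-h,t]$. Hence
$$\sup_{t\le T}|m^N-m|\le\omega(h)+|m^N(0)-m(0)|+\frac1h\int_0^{T+1}|m^N-m|\,dt,$$
where $\omega$ is the modulus of continuity of $m$ on $[0,T+1]$. Let $N\to\infty$, using (8) with $T+1$ in place of $T$, and then let $h\to0$. ∎

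## 6. Proof of part (b)

**Step 1: the equations.** Suppose the solution is known up to a time $b$ that is $0$ or a burning time, and that $m(b)\le M$. Until the next burning time we must have $A(t)=A(b)+(t-b)\,m(b)$, so (4) gives the unique continuation. Summing (1) over $k\le K$ gives, on this interval,
$$w_K'=\sum_{k\le K}k\,v_k\,\big(w_{K-k}-m(b)\big),\qquad w_0:=0.$$
Since $w_K(b)\le m(b)$, induction on $K$ shows that $w_K$ is nonincreasing and at most $m(b)$ on the whole interval. Thus $0\le\theta\le M$, and the next value of $m$ is at most $m(b)$. The construction therefore continues for all time.

**Step 2: the coupling.** Let $(\tau_i,U_i)$, with $\tau_1<\tau_2<\cdots$, be the points of a Poisson process on $(0,\infty)\times(0,M)$ with intensity $\lambda(t)\,dt\,du$. Set $\tau_i=\infty$ if there is no $i$-th point.

In the limit system, declare $\tau_i$ a burning time if $U_i<\theta(\tau_i)$. Here $\theta(\tau_i)$ is determined by $\tau_i$ and the earlier points. Burning times then have intensity $\lambda\theta$, as required. At time $\tau_i$ the function $m$ drops by
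$$D_i=\theta(\tau_i)\,\mathbf 1\{U_i<\theta(\tau_i)\}.$$

In the $N$-th system, drive the mergers by clocks independent of the Poisson process. At time $\tau_i$, lay the clusters side by side, starting from $0$, as intervals of lengths $x_1^N(\tau_i-),x_2^N(\tau_i-),\dots$. Delete the cluster that covers $U_i$, if there is one. A cluster of size $k$ is then deleted at rate $\lambda(t)k/N$, as required. The deleted mass $D_i^N$ satisfies
$$\big|D_i^N-x_1^N(\tau_i-)\,\mathbf 1\{U_i<x_1^N(\tau_i-)\}\big|\le x_2^N(\tau_i-). \tag{9}$$
The times $\tau_i$ have intensity $M\lambda(t)$. So the compensation formula and Lemma 3 give, for all $N$,
$$\mathbb E\sum_{\tau_i\le T}R_K^N(\tau_i-)^2=\mathbb E\int_0^TM\lambda\,(R_K^N)^2\,dt\le\frac{2M^2}K\max_{[0,T]}\lambda. \tag{10}$$

**Step 3: convergence.** We show by induction on $i$ that $D_i^N\to D_i$. Throughout the induction step, limits are in probability on the event $\{\tau_i\le T\}$.

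Suppose the claim holds for all $j<i$. The functions $m^N$ and $m$ change only at the times $\tau_j$, so $m^N\to m$ uniformly on $[0,\tau_i)$. Hence $A^N(\tau_i)\to A(\tau_i)$. Lemma 2 and (4) then give, for each $K$,
$$m^N(\tau_i-)-w_K^N(\tau_i-)\longrightarrow m(\tau_i-)-w_K(\tau_i).$$
As $K\to\infty$, the right-hand side tends to $\theta(\tau_i)$. Apply (6) and (10), letting first $N\to\infty$ and then $K\to\infty$. We obtain
$$x_1^N(\tau_i-)\to\theta(\tau_i),\qquad x_2^N(\tau_i-)\to0.$$
Given $\tau_i$ and the earlier points, $U_i$ is uniform, so $U_i\ne\theta(\tau_i)$ almost surely. Now (9) gives $D_i^N\to D_i$, which completes the induction.

The number of points with $\tau_i\le T$ is almost surely finite and does not depend on $N$. Hence $m^N\approx m$, and so $A^N\approx A$. Lemma 2 and (4) give $v_k^N\approx v_k$. ∎

## 7. A by-product: the extremum principle

Lemma 1 also gives Ráth's extremum principle [8, Theorem 1.10]. Let $A_c$ belong to the critical solution, so that $A_c'=f(t,A_c)$. Any subcritical or alternating solution with the same initial data satisfies
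$$A'=f(t,A)+\mu\lambda+\theta\quad\text{a.e.},$$
with $\theta=0$ in the subcritical case and $\mu=0$ in the alternating case. Since $\mu\lambda+\theta\ge0$, Lemma 1 gives $A_c\le A$. Writing $\Phi=m(0)-m$ for the burnt mass, this says
$$\int_0^T\Phi\,dt-\int_0^T\mu\lambda\,dt\ \le\ \int_0^T\Phi_c\,dt,$$
which is that principle in both cases.
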